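\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\atanh}{\operatorname{atanh}}
\newcommand{\Cext}{\mathcal C_{\rm ext}}

\title{A Short Proof That MacKay--Neal Codes\\Achieve Capacity under MAP Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kasai recently proved that the uncoupled $(\ell,3,3)$ MacKay--Neal
ensemble achieves capacity under maximum a posteriori (MAP) decoding on
binary-input memoryless symmetric channels, for every $\ell\ge4$. We give
a shorter, self-contained proof. The main difficulty is an entropy
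inequality for six bits of even parity. We show that, when the six bits
have a common mean, their maximum entropy is a convex function of the
entropy of one bit. The hard range of the inequality then follows from
its values at three points. A single union bound gives block error
$O(1/N)$ at blocklength $N$ on every channel of capacity above $3/\ell$.
No comparison of channels, erasure perturbation or minimum-distance
theorem is needed.
\end{abstract}

\section{Introduction}
A MacKay--Neal (MN) code is defined by a sparse parity-check matrix, some
of whose columns correspond to bits that are never
sent~\cite{MacKay99}. Replica calculations suggested that such codes
reach capacity even when all degrees are small and
fixed~\cite{Murayama00,TanakaSaad03}. Kasai~\cite{KasaiMAP} proved this
for the $(\ell,3,3)$ ensemble. The purpose of this paper is to obtain his
theorem with less work.

\subsection{Main result}
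The ensemble has a transmitted word $V$ of length $N$, a punctured word
$U$ of length $3N/\ell$, and $N$ checks. We write $G$ for the random
graph, $Y$ for the channel output, $r_N(G)$ for the actual rate, and $h$
for the binary entropy in bits. Section~\ref{sec:ensemble} has the
precise definitions.

\begin{theorem}\label{thm:main}
Let $\ell\ge4$ be an integer, let $R=3/\ell$, and let $W$ be a
binary-input memoryless symmetric (BMS) channel of capacity $C(W)$. The
ensemble of Definition~\ref{def:ensemble} has the following properties as
$N\to\infty$ with $RN$ an integer.
\begin{enumerate}
\item[(i)] If $C(W)>R$, then
\[
 \overline P_{\rm bit}^{\rm MAP}(W)\le
 \overline P_{\rm block}^{\rm MAP}(W)=O(1/N),
 \qquad \E_G H(U,V\mid Y,G)=O(1).
\]
\item[(ii)] $\E_G|r_N(G)-R|=O(\log N/N)$. In particular, $r_N(G)\to R$ in
$L^1$ and in probability.
\item[(iii)] If $C(W)<R$, then
$\liminf_N\overline P_{\rm bit}^{\rm MAP}(W)\ge h^{-1}(R-C(W))>0$, where
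$h^{-1}$ takes values in $[0,1/2]$.
\end{enumerate}
The implied constants depend only on $\ell$ and $W$.
\end{theorem}

This contains \cite[Thm.~1]{KasaiMAP}, where the bounds in (i) are larger
by a factor $\log N$. As in that theorem, block decoding must recover
both $U$ and $V$, and the square part of the parity-check matrix may be
singular.

\subsection{Relation to previous results}
The proof in \cite{KasaiMAP} has a local part and a coding part. The
local part is the entropy inequality restated in Lemma~\ref{lem:parity}
below. Kasai shows that the interior stationary points of the difference
of its two sides lie on the diagonal. He then treats the diagonal by
curvature estimates, a Bernstein expansion of a polynomial of degree
eight, and truncated power series~\cite[App.~A]{KasaiMAP}.

We keep his change of variables and his idea of reaching the diagonal by
comparing two partial derivatives. Making the comparison along the curves
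on which the product of the two biases is constant shortens that step.
The new ingredient is the convexity of the maximum entropy on the
diagonal, which replaces the curvature, Bernstein and truncation
estimates. The only numerical work left is a table with three rows.
Seeking convexity in the binary entropy is suggested by Mrs.\ Gerber's
lemma~\cite{WynerZiv73}, although that lemma is not used.

The coding part of \cite{KasaiMAP} bounds a conditional entropy on the
binary symmetric channel and transfers it to other channels. It then
passes to bit error by erasing outputs, and to block error through the
minimum distance. A later paper of Kasai on DNA channels~\cite{KasaiDNA}
is closer to Section~\ref{sec:channel}. It counts codewords in a list of
inputs of large posterior probability, obtains block error $O(1/N)$, and
derives the rate directly from the socket count. We follow it in these
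respects. That paper takes the entropy inequality and the distance
theorem from \cite{KasaiMAP}, and it modifies the code by fixing one bit
and adding a random offset. Here channel symmetry replaces the offset,
and a Bhattacharyya factor replaces the fixed bit and the linear-weight
part of the distance theorem. Combining a Bhattacharyya bound with a
random-coding bound is a standard device for sparse
codes~\cite{ShulmanFeder99,MillerBurshtein01,HsuAnastasopoulos10}.
No result of \cite{KasaiMAP} or \cite{KasaiDNA} is assumed below.

\subsection{Proof outline}
The decoder can fail only if some nonzero codeword, added to the true
one, gives a word that is at least as likely. The probability that a
given difference is a codeword depends only on the graph, and
Lemma~\ref{lem:parity} bounds its exponent. The set of likely differences
depends only on the noise. It is typically small, and it contains a given
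heavy vector with exponentially small probability.
Lemma~\ref{lem:envelope} shows that these facts make the contribution of
all differences of linear weight exponentially small. Differences of low
weight contribute $O(1/N)$ by Lemma~\ref{lem:low}. The remaining
assertions follow from Fano's and Jensen's inequalities.

\section{Ensemble and notation}\label{sec:ensemble}
Vectors and matrices are binary, $|v|$ is the Hamming weight, and $\log$
is to base two. A BMS channel has a measurable involution of its output
space that exchanges the output laws of the two inputs. Its capacity is
the mutual information under a uniform
input~\cite[Sec.~4.1]{RichardsonUrbanke08}.

\begin{definition}[The $(\ell,3,3)$ MN ensemble]\label{def:ensemble}
Let $K=RN$. Take $K$ punctured variables with $\ell$ sockets each, $N$
transmitted variables with three sockets each, and $N$ checks with three
sockets for each kind of variable. For each kind, join the $3N$ variable
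sockets to the $3N$ check sockets by a uniformly random matching, the two
matchings being independent. Edge multiplicities modulo two give matrices
$A\in\F^{N\times K}$ and $B\in\F^{N\times N}$. Put $G=(A,B)$ and
\[
 \Cext(G)=\{(u,v):Au+Bv=0\},\qquad
 \mathcal C(G)=\{v:(u,v)\in\Cext(G)\text{ for some }u\}.
\]
Draw $(U,V)$ uniformly from $\Cext(G)$. The decoder is given $G$ and the
output $Y$ of $N$ independent uses of $W$ with input $V$.
\end{definition}

\begin{definition}[Errors and rate]
For a fixed graph, $P_{\rm block}^{\rm MAP}(G,W)$ is the least error
probability of an estimate of $(U,V)$ from $Y$. The bit error
$P_{\rm bit}^{\rm MAP}(G,W)$ is the average over $k$ of the least error
probability of an estimate of $V_k$. Their expectations over $G$ carry an
overbar. The actual rate is $r_N(G)=\dim\mathcal C(G)/N$.
\end{definition}

The entropy $H(U,V\mid Y,G)$ is likewise taken at a fixed graph. Being a
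linear image of $(U,V)$, the word $V$ is uniform on $\mathcal C(G)$.

\section{The entropy of one parity check}\label{sec:parity}
The even-weight patterns on the two triples of sockets of a check have
generating function
\begin{equation}\label{eq:F}
 F(x,y)=\tfrac12\bigl[(1+x)^3(1+y)^3+(1-x)^3(1-y)^3\bigr].
\end{equation}
For $a,b\in[0,1]$, define the following quantities, which may equal
$-\infty$:
\begin{align}
 \Phi(a,b)&=\inf_{x,y>0}\{\log F(x,y)-3a\log x-3b\log y\},
 \label{eq:Phi}\\
 \Gamma(a,b)&=1+\Phi(a,b)-3h(a)-3h(b).\notag
\end{align}
One may think of $\Phi(a,b)$ as the largest entropy of six bits of even
parity whose triples have means $a$ and $b$, but only the
formula~\eqref{eq:Phi} is used. A word with these densities of ones
satisfies all checks with probability at most about $2^{N(\Gamma-1)}$.
Thus $\Gamma$ measures the loss relative to a uniformly random
parity-check matrix.

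\begin{lemma}\label{lem:parity}
For all $a,b\in[0,1]$,
\begin{equation}\label{eq:parity}
 \Gamma(a,b)\le(1-h(a))(1-h(b)).
\end{equation}
If $(1-2a)(1-2b)\le0$, then moreover $\Gamma(a,b)\le0$.
\end{lemma}

The proof is in Appendix~\ref{app:parity}. The union bound needs the
following consequence.

\begin{lemma}\label{lem:envelope}
Let $\gamma,\eta>0$ and $0<Z<1$, and put
\[
 f(a,b)=Rh(a)+\Gamma(a,b)-1+\min\{h(b)+b\log Z,\ 1-R-2\gamma\}.
\]
There is $c>0$ such that $f(a,b)\le-c$ for all $a,b\in[0,1]$ with
$a+b\ge\eta$.
\end{lemma}
\begin{proof}
Write $d=1-h(b)$. If $d\le R+\gamma$, the second entry of the minimum
and~\eqref{eq:parity} give
\[
 f\le Rh(a)+(1-h(a))(R+\gamma)-R-2\gamma\le-\gamma.
\]
Let $d>R+\gamma$, and use the first entry. If $b<1/2<a$, then
$\Gamma\le0$, so $f\le R-d<-\gamma$. Otherwise \eqref{eq:parity} gives
\[
 f\le-(d-R)h(a)+b\log Z\le-\gamma h(a)+b\log Z.
\]
The right side is continuous and nonpositive, and it vanishes only at
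$(0,0)$ and $(1,0)$. Neither point lies in the compact set
$\{a+b\ge\eta\}\setminus\{b<1/2<a\}$, so the right side has a negative
maximum there.
\end{proof}

\section{Counting and decoding on BMS channels}\label{sec:channel}

\subsection{Socket counts}
Fix a pair $(u,v)$ with $|u|=i$ and $|v|=j$, and call a check socket
active if it is matched to a variable of value one. The active sockets of
the two kinds form independent uniform subsets of sizes $\ell i$ and
$3j$. The pair is a codeword exactly when every check has an even number
of active sockets. This has probability
\begin{equation}\label{eq:exact}
 p(i,j)=\frac{[x^{\ell i}y^{3j}]F(x,y)^N}
             {\binom{3N}{\ell i}\binom{3N}{3j}}.
\end{equation}
Put $a=i/K$ and $b=j/N$, so that $\ell i=3aN$. Since $F$ has nonnegative
coefficients, the numerator is at most $2^{N\Phi(a,b)}$. The standard
bounds $2^{nh(k/n)}/(n+1)\le\binom nk\le2^{nh(k/n)}$
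\cite[Ex.~11.1.3]{CoverThomas06} give
\begin{equation}\label{eq:count}
 p(i,j)\le(3N+1)^2\,2^{N(\Gamma(a,b)-1)}.
\end{equation}
For low weights we use the following estimate instead. It is proved in
Appendix~\ref{app:low}.

\begin{lemma}\label{lem:low}
There is $\eta>0$, depending only on $\ell$, such that
\[
 \sum_{1\le i+j\le\eta N}\binom Ki\binom Nj\,p(i,j)=O(1/N).
\]
\end{lemma}

\subsection{Block-MAP error, bit-MAP error and conditional entropy}
We prove Theorem~\ref{thm:main}(i). Put $\gamma=(C(W)-R)/3>0$. Let
$\pi(x\mid y)$ be the posterior probability of the input $x$ in one use
of $W$ with a uniform input, and set $\xi_k=\pi(V_k\mid Y_k)$. By channel
symmetry, the conditional law of $\xi_k$ does not depend on $V_k$. Hence
$\xi_1,\ldots,\xi_N$ are independent and identically distributed, and
they are independent of $G$.

Their moments may therefore be computed for a uniform input with output
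$Y'$. Conditioning on $Y'$ gives
\begin{gather*}
 \E[-\log\xi_1]=1-C(W),\qquad
 \E[(\log\xi_1)^2]\le2\max_{0<q\le1}q(\log q)^2<\infty,\\
 \E\sqrt{(1-\xi_1)/\xi_1}
 =\E\,2\sqrt{\pi(0\mid Y')\pi(1\mid Y')}<1.
\end{gather*}
The last inequality is strict because $C(W)>0$. Fix an upper bound
$Z\in(0,1)$ for this last expectation.

The likelihood of the word $V+v$ is proportional to
\[
 \lambda(v)=\prod_{k:v_k=0}\xi_k\prod_{k:v_k=1}(1-\xi_k).
\]
The list $\mathcal L=\{v:\lambda(v)\ge\lambda(0)\}$ is independent of $G$.
For each $v$, Markov's inequality gives
\[
 \Pr\{v\in\mathcal L\}\le\E\sqrt{\lambda(v)/\lambda(0)}\le Z^{|v|}.
\]
Also $\sum_v\lambda(v)=1$, so
$\log|\mathcal L|\le-\log\lambda(0)=-\sum_k\log\xi_k$. Since
$1-R-2\gamma=1-C(W)+\gamma$, Chebyshev's inequality shows that the event
$\mathcal T=\{|\mathcal L|\le2^{N(1-R-2\gamma)}\}$ fails with probability
$O(1/N)$.

The prior is uniform, so the block-MAP decoder can err only if some
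nonzero $(u,v)\in\Cext(G)$ has $v\in\mathcal L$. This covers ties,
including the case $v=0$, $u\ne0$. By the independence of $G$ and
$\mathcal L$,
\begin{equation}\label{eq:union}
 \overline P_{\rm block}^{\rm MAP}(W)\le\Pr(\mathcal T^c)
 +\sum_{(i,j)\ne(0,0)}\binom Ki\,p(i,j)
   \min\Bigl\{\binom NjZ^j,\ 2^{N(1-R-2\gamma)}\Bigr\}.
\end{equation}
The terms with $i+j\le\eta N$ add up to $O(1/N)$ by Lemma~\ref{lem:low}.
Every other term has $a+b\ge\eta$. By \eqref{eq:count} and
Lemma~\ref{lem:envelope}, it is at most
$(3N+1)^22^{Nf(a,b)}\le(3N+1)^22^{-cN}$. There are at most $(K+1)(N+1)$
terms, so $\overline P_{\rm block}^{\rm MAP}(W)=O(1/N)$.

A block decision supplies a decision for each bit, so the bit error is no
larger. Finally, Fano's inequality~\cite[Sec.~2.10]{CoverThomas06} gives
\[
 H(U,V\mid Y,G)\le1+(K+N)P_{\rm block}^{\rm MAP}(G,W),
\]
and the expectation of the right side is $O(1)$. This proves (i).

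\subsection{The actual rate and the converse}
By \eqref{eq:parity} and \eqref{eq:count}, the expected number of
codewords with weights $(i,j)$ satisfies
\[
 \binom Ki\binom Nj\,p(i,j)\le(3N+1)^2\,2^{Nh(a)(R-1+h(b))}.
\]
The exponent is always at most $RN=K$, and it is at most zero when $j=0$.
Summing over the weights and applying Jensen's inequality, we obtain
\[
 \E_G\dim\Cext(G)\le K+O(\log N),\qquad \E_G\dim\ker A=O(\log N).
\]
For every graph, $\dim\Cext(G)\ge K$ and
$Nr_N(G)=\dim\Cext(G)-\dim\ker A$. This proves (ii).

For a fixed graph, the mutual information between $V$ and $Y$ is at most
$NC(W)$. Fano's inequality for each bit and the concavity of $h$ then give
\[
 Nr_N(G)\le NC(W)+\sum_{k=1}^NH(V_k\mid Y,G)
 \le NC(W)+Nh\bigl(P_{\rm bit}^{\rm MAP}(G,W)\bigr).
\]
Averaging over $G$ yields
$h(\overline P_{\rm bit}^{\rm MAP}(W))\ge\E_Gr_N(G)-C(W)$. The bit error
is at most $1/2$, so (iii) follows from (ii).\qed

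\section{Conclusion}
The capacity theorem for the $(\ell,3,3)$ MN ensemble follows from one
inequality for a single check and one union bound. The inequality comes
from monotonicity along hyperbolas, convexity on the diagonal, and three
evaluations. We have not tried to obtain good constants, and the case
$C(W)=R$ is not treated.

\appendix
\section{Proof of the single-check inequality}\label{app:parity}
We use the biases $Q=1-2a$ and $S=1-2b$, and write $g(Q,S)=\Gamma(a,b)$.
Put
\begin{equation}\label{eq:delta}
 \delta(Q)=1-h\Bigl(\frac{1-Q}2\Bigr)
 =\frac1{\ln2}\sum_{k\ge1}\frac{Q^{2k}}{2k(2k-1)}.
\end{equation}
Inequality~\eqref{eq:parity} says that $g(Q,S)\le\delta(Q)\delta(S)$.
With $r=(1-x)/(1+x)$ and $s=(1-y)/(1+y)$, formula~\eqref{eq:F} becomes
\begin{equation}\label{eq:rs}
 F(x,y)=\tfrac12(1+x)^3(1+y)^3(1+r^3s^3).
\end{equation}

\paragraph{Signs and the boundary.}
In \eqref{eq:Phi} choose $x=a/(1-a)$ and $y=b/(1-b)$, passing to a limit
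if $a$ or $b$ is $0$ or $1$. Then $r=Q$ and $s=S$, and we get
\begin{equation}\label{eq:indep}
 g(Q,S)\le\log(1+Q^3S^3).
\end{equation}
Hence $g\le0$ when $QS\le0$. This is the second assertion of
Lemma~\ref{lem:parity}, and it implies the first for such $Q,S$. The
identity $F(1/x,1/y)=(xy)^{-3}F(x,y)$ gives $g(-Q,-S)=g(Q,S)$, so we may
assume that $a,b\in[0,1/2]$.

As an infimum of affine functions, $\Phi$ is concave. A continuous upper
bound for $\Phi$ on the open square $(0,1/2)^2$ therefore extends to the
boundary, by approaching along a segment from an interior point. From now
on $0<Q,S<1$.

\paragraph{The minimizer.}
Regard the expression in \eqref{eq:Phi} as a function of $(\ln x,\ln y)$.
Its Hessian is a positive multiple of the covariance matrix of the
exponent pairs of $F$, weighted by their terms. It is positive definite
because these pairs are not collinear. The function tends to infinity at
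infinity, because $F\ge(1+x^2)(1+y^2)$ and $0<3a,3b<2$. So it has a unique
minimizer, which is smooth in $(a,b)$ by the implicit function theorem,
and $\partial_a\Phi=-3\log x$ at this minimizer.

Put $t=r^3s^3$, $\rho=r^2s^3$ and $\sigma=r^3s^2$. By \eqref{eq:rs}, the
equations for the minimizer read
\begin{equation}\label{eq:means}
 Q=\frac{r+\rho}{1+t},\qquad S=\frac{s+\sigma}{1+t},
 \qquad\text{whence}\quad Q-S=\frac{(r-s)(1-r^2s^2)}{1+t}.
\end{equation}
Since $r+\rho=r(1+rs^3)$ and $|r|,|s|<1$, we have $r>0$, and likewise
$s>0$. As $t=r\rho$, the first equation is the addition formula
$\atanh Q=\atanh r+\atanh\rho$. Consequently
\begin{equation}\label{eq:derivs}
 \partial_a\Phi=\frac{6\atanh r}{\ln2},\qquad
 h'(a)=\frac{2\atanh Q}{\ln2},\qquad
 \partial_Qg=\frac{3\atanh\rho}{\ln2}.
\end{equation}
The same formulas hold with $b,S,s,\sigma$ in place of $a,Q,r,\rho$.

\paragraph{Reduction to the diagonal.}
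Substituting $r=t/\rho$ in \eqref{eq:means} gives
\[
 Q\,\partial_Qg=\frac3{\ln2}\cdot\frac{t+\rho^2}{1+t}\cdot
 \frac{\atanh\rho}{\rho},
\]
and $S\,\partial_Sg$ is the same expression with $\sigma$ in place of
$\rho$. For fixed $t$, the expression increases with $\rho$. If $Q>S$,
then $r>s$ by \eqref{eq:means}, so $\rho<\sigma$ and
$Q\,\partial_Qg<S\,\partial_Sg$. Thus $g(Me^\tau,Me^{-\tau})$ decreases
in $\tau\ge0$ as long as $Me^\tau<1$. Since $g$ is symmetric, this proves
the first of the inequalities
\[
 g(Q,S)\le g(M,M),\qquad \delta(M)^2\le\delta(Q)\delta(S),
 \qquad M=\sqrt{QS}.
\]
The second is the Cauchy--Schwarz inequality for the
series~\eqref{eq:delta}. It therefore suffices to prove
$g(Q,Q)\le\delta(Q)^2$.

For $Q\le3/5$ this is immediate. Indeed, $4Q^2\ln2\le\frac{36}{25}\ln2<1$,
so \eqref{eq:indep} and \eqref{eq:delta} give
\[
 g(Q,Q)\le\frac{Q^6}{\ln2}\le\Bigl(\frac{Q^2}{2\ln2}\Bigr)^2
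 \le\delta(Q)^2.
\]
For $0<a<1/2$, put $\theta=h(a)$ and $\varphi(\theta)=\Phi(a,a)$. In these
terms, what remains to be shown is
\begin{equation}\label{eq:diag}
 \varphi(\theta)\le4\theta+\theta^2\qquad\text{for }0<\theta\le h(1/5).
\end{equation}

\paragraph{The function $\varphi$ is convex.}
On the diagonal $r=s$, so $\atanh Q=\atanh r+\atanh r^5$. In particular,
$r$ decreases as $\theta$ increases. By \eqref{eq:derivs},
\[
 \varphi'(\theta)=\frac{6\atanh r}{\atanh Q}
 =6\Bigl(1+\frac{\atanh r^5}{\atanh r}\Bigr)^{-1}.
\]
Now
\[
 \atanh r=\int_0^r\frac{du}{1-u^2},\qquad
 \atanh r^5=\int_0^r\frac{5}{u^{-4}+u^{-2}+1+u^2+u^4}\,\frac{du}{1-u^2}.
\]
The quotient $\atanh r^5/\atanh r$ is thus a weighted average over $(0,r)$
of an increasing function of $u\in(0,1)$, so it increases with $r$. Hence
$\varphi'$ is increasing.

\paragraph{Three evaluations.}
For any $z>0$, the choice $x=y=\sqrt z$ in \eqref{eq:Phi} gives
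\begin{equation}\label{eq:test}
 \varphi(h(a))\le\log(1+15z+15z^2+z^3)-3a\log z.
\end{equation}
We use this bound three times. The entries below are rounded to four
decimal places.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$a$&$z$&$\theta=h(a)$&right side of \eqref{eq:test}&$4\theta+\theta^2$\\
\midrule
$1/50$&$1/256$&$0.1414$&$0.5625$&$0.5858$\\
$1/11$&$1/40$&$0.4395$&$1.9207$&$1.9511$\\
$1/5$&$1/13$&$0.7219$&$3.3857$&$3.4089$\\
\bottomrule
\end{tabular}
\end{center}
Call the three values $\theta_1<\theta_2<\theta_3$. At each of them,
$\varphi$ lies more than $0.15^2=0.0225$ below the parabola
$4\theta+\theta^2$. Consecutive values are less than $0.3$ apart, and on
an interval of that length the chord of the parabola exceeds the parabola
by at most $0.15^2$. Since $\varphi$ lies below its own chords,
\eqref{eq:diag} holds on $[\theta_1,\theta_3]$.

Finally, $\theta_1<0.15$, so
$\varphi(\theta_1)<4\theta_1+\theta_1^2-0.15^2<4\theta_1$. Also
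$g\le1$ by \eqref{eq:indep}, that is, $\varphi(\theta)\le6\theta$. Hence
$\limsup_{\theta\to0}\varphi(\theta)\le0$, and convexity gives
$\varphi(\theta)\le4\theta$ on $(0,\theta_1]$. This proves
\eqref{eq:diag} and Lemma~\ref{lem:parity}.\qed

\section{Proof of the low-weight estimate}\label{app:low}
Put $\kappa=e^{62}\ell$, $\kappa'=4e^2\kappa^3$ and $\eta=1/(4\kappa')$.
Consider a pair of total weight $w=i+j$, where $1\le w\le\eta N$. It has
$n=\ell i+3j$ active sockets, and $3w\le n\le\ell w$. We may assume that
$n$ is even, since otherwise $p(i,j)=0$.

Let $z=n/N\le1$. Then $F(\sqrt z,\sqrt z)\le1+31z$, so the numerator in
\eqref{eq:exact} is at most $e^{31n}z^{-n/2}$. The denominator is at least
$z^{-n}$, because $\binom{3N}k\ge(3N/k)^k\ge z^{-k}$ for $1\le k\le n$.
The integer $n/2$ is at least $w+\lceil w/2\rceil$, and $\kappa w/N\le1$.
Therefore
\[
 p(i,j)\le(e^{62}z)^{n/2}\le(\kappa w/N)^{w+\lceil w/2\rceil}.
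\]
There are $\binom{K+N}w\le(2eN/w)^w$ pairs of total weight $w$. As
$\kappa'w/N\le1/4$, they contribute at most
\[
 (2e\kappa)^w\Bigl(\frac{\kappa w}N\Bigr)^{\lceil w/2\rceil}
 \le\Bigl(\frac{\kappa'w}N\Bigr)^{\lceil w/2\rceil}
 \le\frac{4\kappa'}N\,w\,2^{-w}.
\]
The sum over $w$ is at most $8\kappa'/N$, which proves
Lemma~\ref{lem:low}.\qed

\section*{Declaration of generative AI use}
The arguments and text of this paper were produced by Claude, an AI
system.

\end{document}
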